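\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\QED{\hfill $\Box$\medskip}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\n{{\bf n}}
\def\e{{\rm e}}
\def\dd{{\rm d}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\centerline{\LARGE \bf Pathwise Non-Uniqueness for a Langevin}
\vskip 2mm
\centerline{\LARGE \bf Process at an Absorbing Boundary}
\vskip 12mm

\noindent{\bf Summary. }{\small A particle on a half-line is accelerated by a white noise and loses all its energy whenever it hits the boundary. Bertoin proved that its motion exists and is unique in law, and asked whether it is determined by the noise. We show that it is not: the equation of motion has no strong solution. Moreover, two solutions which are conditionally independent given the noise have no excursion in common, and at every fixed positive time the conditional law of the position given the noise has no atom.}
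\vskip 5mm
\noindent
{\bf A.M.S. Classification.} {\tt Primary 60 H 10, 60 J 55. Secondary 60 G 18, 60 J 50}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
A particle accelerated by a white noise has a Brownian velocity, and its position is called a Langevin process. Suppose that it is confined to $[0,\infty[$ by an obstacle which absorbs its kinetic energy at each impact. If it starts at rest from the obstacle, its position $X\geq 0$ and its velocity $V$ should satisfy
\begin{equation}\label{sde}
X_t=\int_0^tV_s\,\dd s\,,\qquad V_t=B_t+A_t\,,\qquad A_t=-\sum_{0<s\leq t}V_{s-}{\bf 1}_{\{X_s=0\}}\,,
\end{equation}
with $V_t=0$ whenever $X_t=0$. A {\it solution} is a c\`adl\`ag process $(X,V)$ with these properties, adapted to a filtration $({\mathcal F}_t)$ in which $B$ is a standard Brownian motion. It is {\it strong} if it is adapted to the augmented natural filtration of $B$.

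In answer to a question of Maury, Bertoin \cite{B1} constructed such a motion and showed that its law is characterized by a regeneration property at the boundary. He then proved in \cite{B2} that (\ref{sde}) has a solution and that all solutions have this law. This contrasts with the deterministic problem, where even a smooth force may produce several motions; see Ballard \cite{Ballard}. Jacob described the excursion measure further \cite{J1}, and extended weak existence and uniqueness to partially elastic boundaries \cite{J2,J3}. It is clear from (\ref{sde}) that $B$ is a functional of $X$. The converse question, whether the solution is strong, was raised in \cite{B2} and to our knowledge has remained open.

We shall prove that no solution is strong, so that pathwise uniqueness fails (Theorem \ref{T1}). We shall also prove that two solutions which are conditionally independent given $B$ are never in the same state, except possibly when both are at the obstacle (Theorem \ref{T2}). Thus the noise determines neither a single excursion nor the position at any fixed time $t>0$.

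The idea is to drive two particles with the same noise, and to record the state of each one at the impacts of the other. Bass and Burdzy \cite{BB} likewise followed two solutions along their visits to the boundary to disprove pathwise uniqueness for obliquely reflected Brownian motion in a quadrant. Here an impact may either separate the particles or bring them much closer, and the two effects have to be compared quantitatively. We first estimate the time and the speed of an impact, using the construction of \cite{B1}. We then exhibit an explicit function of the recorded state whose mean increases by a fixed fraction of the local time spent at the boundary. This step involves a few numerical values of classical special functions, which are rounded in the safe direction. Finally, we show that such an increase is impossible for a strong solution, and a zero-one law gives the sharper statement.

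\section{The time and the speed of an impact}
In this section we collect what we need about a single particle. {\bf The letters $c$ and $C$ denote positive finite constants which may change from line to line.}

By \cite{B2}, the law of $(X,B)$ is the same for all solutions. If $S$ is a finite stopping time with $X_S=0$, the pair shifted at $S$ is again a solution, even after conditioning on an event of ${\mathcal F}_S$. It is therefore independent of ${\mathcal F}_S$; we call this {\it regeneration}. By \cite{B1}, the zero set of $X$ has zero Lebesgue measure and is the support of a local time $\ell$, and the excursions of $X$ form a Poisson point process whose intensity we denote by $\n$. The law of $X$ is invariant under the scaling $X\mapsto (a^{-3/2}X_{at})_{t\geq0}$, which maps $\n$ to $a^{-1/4}\n$. A function $f$ has {\it degree} $p$ if $f(a^3x,av)=a^pf(x,v)$ for all $a>0$.

Under $\P_z$, let $Z=(Y,W)$ be a free Langevin process and its velocity, started from $z=(x,v)$. Its generator is ${\mathcal G}=v\partial_x+\frac12\partial_v^2$. Let $\zeta$ be the first positive time at which $Y$ vanishes, and $U=-W_{\zeta-}$. It is classical that $\P_z(\zeta>t)=O(t^{-1/4})$; see \cite{GJW}. We use the same letters for the generic excursion under $\n$, which is Markovian with the same transitions until $\zeta$. In $\n[f(Z_t)]$ the restriction to $\{\zeta>t\}$ is understood. At most one excursion longer than $1$ starts before time $1$, and its velocity is an increment of $B$. So the compensation formula gives
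\begin{equation}\label{mom}
\n[\e^{pM};\zeta>1]<\infty\quad\hbox{for all }p,\qquad\hbox{where } M=\sup\{|W_t|:t<2\wedge\zeta\}.
\end{equation}

We shall use the harmonic function of Groeneboom, Jongbloed and Wellner \cite{GJW}, normalized as
$$h(x,v)=h_0\,x^{1/6}\,{}_1F_1\Big(-\frac16;\frac23;\frac{2v^3}{9x}\Big)+h_1\,vx^{-1/6}\,{}_1F_1\Big(\frac16;\frac43;\frac{2v^3}{9x}\Big),$$
$$h_0=\Big(\frac92\Big)^{1/6}\frac{\Gamma(1/3)}{\Gamma(1/6)}=0.61839\ldots,\qquad h_1=\Big(\frac29\Big)^{1/6}\frac{\Gamma(-1/3)}{\Gamma(-1/6)}=0.46681\ldots$$
It has degree $1/2$, is positive and solves ${\mathcal G}h=0$ for $x>0$. It extends continuously by $h(0,v)=\sqrt{v_+}$, and is smooth up to the boundary except at the origin. In terms of Tricomi's function ${\sf U}$, with $y=2\delta^3/9$ and $\delta>0$,
\begin{equation}\label{tail}
h(1,-\delta)=\tfrac16(9/2)^{1/6}\,\e^{-y}\,{\sf U}(5/6,2/3,y)\leq 0.215\,\e^{-y}y^{-5/6}.
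\end{equation}
Homogeneity yields
\begin{equation}\label{hol}
|h(x+a,v+b)-h(x,v)|\leq C(a^{1/6}+|b|^{1/2}),\qquad a\geq 0,\ b\in\R.
\end{equation}
The bounded martingale $h(Y+a,W)-h(Y,W)$ is positive at time $\zeta$, so $h$ increases in $x$. As $h_{vv}=-2vh_x$, the positive function $h(x,\cdot)$ is convex on $\R_-$ and concave on $\R_+$. Together with (\ref{tail}), this gives
\begin{equation}\label{hv}
0\leq h_v(x,v)\leq h_1x^{-1/6}.
\end{equation}
The finite quantity $\n[h(Z_t)]$ does not depend on $t>0$, and we normalize $\ell$ so that it equals $1$.

More generally, let $f(t,z)$ vanish when $x=0$ and $v\leq 0$, and suppose that $f(t,Z_t)$ is a martingale up to time $\zeta$. Then $\bar c(s)=\n[f(s+t,Z_t)]$ does not depend on $t$. By the compensation formula,
\begin{equation}\label{mart}
f(t,X_t,V_t)-\int_0^t\bar c(s)\,\dd\ell_s\quad\hbox{is a martingale,}
\end{equation}
the required integrability being ensured by (\ref{mom}) in the three cases that we need.

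Let $\pi_z(r,u)$ be the density of $(\zeta,U)$ under $\P_z$. By Rice's formula, it is the product of $u$, of the Gaussian density of $Z_r$ at $(0,-u)$, and of the probability that the bridge from $z$ to $(0,-u)$ keeps a positive position on $]0,r[$. Put
$$v'=v+\frac{3x}r,\qquad \mu=\frac{2u}r,\qquad Q=\frac{2v^2}r+\frac{6xv}{r^2}+\frac{6x^2}{r^3}\geq\frac{v'^2}{2r}.$$
A comparison of means and covariances shows that the position of the bridge is distributed as
$$(1-t/r)^3\,(Y_s+\mu s^2/2),\qquad s=rt/(r-t),$$
under $\P_{(x,v')}$. So the last probability is $q_\mu(x,v')$, where
$$q_\mu(z)=\P_z(Y_s+\mu s^2/2>0\hbox{ for all }s>0).$$
This survival probability was studied by Burkhardt \cite{Bu}. The Gaussian density equals $\sqrt3\,\pi^{-1}r^{-2}\exp(-2u^2/r-Q+\mu v')$, and therefore
\begin{equation}\label{dens}
\pi_z(r,u)=\varpi(r,u)\,\e^{-Q}f_\mu(x,v'),
\end{equation}
where
$$\varpi(r,u)=6\sqrt2\,\pi^{-3/2}u^{3/2}r^{-5/2}\e^{-2u^2/r},\qquad f_\mu(x,v)=\frac{\e^{\mu v}q_\mu(x,v)}{2\sqrt{3\mu/\pi}}.$$
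In this notation, McKean's formula \cite{McK} for $\pi_{(0,v)}$ reads $q_\mu(0,v)={\rm erf}\sqrt{3\mu v}$ for $v>0$. Thus $f_\mu(0,v)=\e^{\mu v}\sqrt{v_+}\int_0^1\e^{-3\mu vs^2}\dd s$, and by Jensen's inequality
\begin{equation}\label{mck}
\sqrt{v_+}\leq f_\mu(0,v)\leq \e^{\mu v}\sqrt{v_+}\,.
\end{equation}

\begin{lemma}\label{L1} For $x,\mu>0$ and $v\in\R$,
$$h(x,v)-\tfrac35h_1\mu^2x^{5/6}\leq f_\mu(x,v)\leq h(x,v)+(\e^{\mu v}-1)\sqrt{v_+}\,.$$
Moreover $3xh_v\geq 2v^2h$ when $v\leq0$.
\end{lemma}

\proof Work under $\P_{(x,v)}$, let $I$ be the running infimum of $Y$, and set $\tilde Z=(Y-I,W)$. In the construction of \cite{B1}, $X$ is obtained from $Y-I$ by deleting time intervals on which $Y=I$ and $W\leq0$. Hence (\ref{mart}) also holds for $\tilde Z$ and its local time at $(0,0)$, which we again call $\ell$. Consequently
\begin{equation}\label{diff}
f(t,Z_t)-f(t,\tilde Z_t)+\int_0^t\bar c(s)\,\dd\ell_s
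\end{equation}
is a martingale up to time $\zeta$. Note that $Z-\tilde Z=(I,0)$, where $I$ decreases from $x$ to $0$ on $[0,\zeta]$. We make three choices of $f$.

For $f=h$, the difference in (\ref{diff}) is bounded by (\ref{hol}). So $\E[\ell_\zeta]=h(x,v)-\sqrt{v_+}$.

Next let $k=\frac45v^2h-\frac65xh_v$, which has degree $5/2$. Euler's relation $3xh_x+vh_v=h/2$ gives ${\mathcal G}k=h$, so we may take $f=th-k$. The quantity $\n[th(Z_t)-k(Z_t)]$ is constant in $t$, and proportional to $t$ by scaling. It is thus zero, and $\bar c(s)=s$. Since $h$ increases in $x$ and $|k_x|\leq Cx^{-1/6}$, the martingale (\ref{diff}) is bounded from below. Fatou's lemma and (\ref{hv}) give
$$0\leq \E\int_0^\zeta s\,\dd\ell_s\leq k(0,v)-k(x,v)=\tfrac65xh_v-\tfrac45v^2(h-\sqrt{v_+})\leq\tfrac65h_1x^{5/6}.$$
This proves in particular the last assertion.

Finally let $\lambda=\mu^2/2$. By the Cameron--Martin formula, $\e^{\mu v}q_\mu(z)=\e^{\mu v}-\E_z[\e^{-\mu U-\lambda\zeta}]$. So we may take $f=\e^{-\lambda t}f_\mu$, and the difference in (\ref{diff}) is bounded. Here $\bar c(s)=\kappa\e^{-\lambda s}$, where $\kappa$ does not depend on $\mu$ by scaling. Thus
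\begin{equation}\label{lad}
f_\mu(x,v)=f_\mu(0,v)+\kappa\,\E\int_0^\zeta\e^{-\lambda s}\dd\ell_s\,.
\end{equation}
As $\mu\to0$, this converges to $\sqrt{v_+}+\kappa(h-\sqrt{v_+})$. Pass to the limit in the identity $f_\mu(0,1)=\e^{-\lambda}\E_{(0,1)}[f_\mu(Z_1);\zeta>1]$ by dominated convergence, and compare with $1=\E_{(0,1)}[h(Z_1);\zeta>1]$. Since $h>\sqrt{v_+}$ for $x>0$, we get $\kappa=1$. The bounds now follow from (\ref{lad}), (\ref{mck}) and $1-\lambda s\leq \e^{-\lambda s}\leq1$. \QED

Write $h^{(r)}(x,v)=\e^{-Q}h(x,v')$. The first assertion below is due to Jacob \cite{J1}; we derive it again to fix the normalization.

\begin{lemma}\label{L2} Under $\n$, the pair $(\zeta,U)$ has density $\varpi$. Further,
$\n[h^{(r)}(Z_\tau)]\geq(1+\tau/r)^{-5/2}$ for all $\tau,r>0$.
\end{lemma}

\proof By the Markov property and (\ref{dens}), the density of $(\zeta-\tau,U)$ on $\{\zeta>\tau\}$ is
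$$\varpi(r,u)\ \n\big[\e^{-Q}f_\mu(Y_\tau,W_\tau+3Y_\tau/r)\big],$$
where $Q$ is evaluated at $Z_\tau$. By Lemma \ref{L1}, scaling and (\ref{mom}), the second factor tends to $\n[h(Z_1)]=1$ as $\tau\to0$, locally uniformly in $(r,u)$. This proves the first assertion. It follows that this factor equals $\varpi(\tau+r,u)/\varpi(r,u)$ almost everywhere. Let $u\to0$ and use the upper bound in Lemma \ref{L1}. This gives the second assertion for almost every $r$, and hence for every $r$ by continuity. \QED

We record some consequences. Under $\n$, the variable $U$ has density $\frac3{2\pi}u^{-3/2}$. Given $U$, the ratio $\xi=\zeta/U^2$ has a fixed law, namely $2/\xi$ is a gamma variable with parameter $3/2$. Next,
$$\n(\zeta>t)=c_0t^{-1/4},\qquad \n[U\mid\zeta=t]=c_1\sqrt t,\qquad \E[\ell_t]=c_2t^{1/4},$$
with
$$c_0=\frac{3\Gamma(1/4)}{2^{3/4}\pi^{3/2}}=1.1614\ldots,\quad c_1=\frac{\Gamma(7/4)}{\sqrt2\,\Gamma(5/4)}=0.7169\ldots,\quad c_2=\frac{2\sqrt2}{\pi c_0}=0.7751\ldots$$
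On the scale of local time, $A$ is a stable subordinator with Laplace exponent $3\sqrt{\mu/\pi}$, so that
\begin{equation}\label{pot}
\E\int_0^\infty F(A_s)\,\dd\ell_s=\frac13\int_0^\infty F(a)\,a^{-1/2}\dd a\,.
\end{equation}
Finally, $W$ is a martingale up to time $\zeta$, so $\n[W_t]=\n[U;\zeta\leq t]=c_0c_1t^{1/4}$ and $\n[Y_1]=\frac45c_0c_1$. By Jensen's inequality and scaling,
\begin{equation}\label{y56}
h_1\,\n[Y_\tau^{5/6}]\leq h_1c_0(4c_1/5)^{5/6}\tau\leq0.3413\,\tau\,.
\end{equation}

The last lemma of this section concerns an excursion whose velocity is lowered by $\delta$ at time $\tau$. The point is that the bound does not depend on $\delta$.

\begin{lemma}\label{L3} For all $\tau,\delta,r,u>0$,
$$\n\left[h(Y_\tau,W_\tau)-h(Y_\tau,W_\tau-\delta)+\frac{\pi_{(Y_\tau,W_\tau-\delta)}(r,u)}{\varpi(r,u)}\right]\geq\left(1-\Big(3.53+0.82\,\frac{u^2}r\Big)\frac\tau r\right)_+.$$
\end{lemma}

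\proof The integrand is nonnegative by (\ref{hv}). Fix $x>0$, put $R(v)=h(x,v)-h^{(r)}(x,v)$, and note that
$$\frac{h^{(r)}(x,v)}{h(x,v)}=\exp\int_v^{v'}\beta(w)\,\dd w,\qquad \beta(w)=\frac{h_v(x,w)}{h(x,w)}-\frac{2w^2}{3x}.$$
The function $\beta$ is nonnegative on $\R_-$ by Lemma \ref{L1}, and it decreases on $\R_+$. If the ratio is less than $1$, then $v'>0$, $\beta(v')<0$ and $\beta(v')\leq\beta(v)$. So the ratio is non-increasing in $v$ from that point on. As $h$ increases in $v$, we deduce that $R(v-\delta)\leq R(v)_+$. Also $h^{(r)}(x,v)\leq h(x,v')$, so (\ref{hv}) gives $R\geq-3h_1x^{5/6}/r$. Hence
$$R(v-\delta)\leq R(v)+3h_1x^{5/6}/r.$$
By (\ref{dens}) and Lemma \ref{L1}, the integrand is therefore at least
$$h^{(r)}(Z_\tau)-\Big(3+\frac{12u^2}{5r}\Big)\frac{h_1Y_\tau^{5/6}}r.$$
We conclude with Lemma \ref{L2}, (\ref{y56}) and the inequality $(1+s)^{-5/2}\geq1-5s/2$. \QED

\section{Two particles driven by the same noise}
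Let $(X,V)$ be a solution, and let $Z=(Y,W)$ be the free process started from $z=(x,v)$, $x>0$, and driven by the same Brownian motion $B$. We are interested in
$$Z^*=(X_\zeta,V_\zeta)\qquad\hbox{and}\qquad L(z)=\E[\ell_\zeta],$$
the state of the reflected particle and its mean local time when the free one hits the obstacle. We measure states by
$$\varphi=h+g,\qquad g(x,-\delta)=\min\big(0.4\,\delta^{1/2},\ 0.73\,(x/\delta)^{1/4}\big)\quad(\delta>0),$$
with $g(x,v)=0$ for $v\geq0$. Both $g$ and $\varphi$ have degree $1/2$ and increase in $x$. Moreover $\varphi(z)\leq C\|z\|^{1/2}$, where $\|z\|=x^{1/3}+v_+$. Our aim is to show that $\E[\varphi(Z^*)]$ exceeds $\varphi(z)$.

The difference $Z_s-(X_s,V_s)$ equals
$$(x_s,v_s)=\Big(x+vs-\int_0^sA_t\,\dd t,\ v-A_s\Big).$$
Since $s\mapsto x_s$ is concave, a zero $s$ of $X$ precedes $\zeta$ if and only if $x_s>0$. Thus
\begin{equation}\label{defL}
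L(z)=\E\int_0^\infty{\bf 1}_{\{x_s>0\}}\dd\ell_s\,,
\end{equation}
and $L$ has degree $1/2$ and increases in both variables. It is finite when $v\leq 0$. Indeed, the integral of $A$ up to the inverse local time $\ell^{-1}_l$ is distributed as $l^6$ times its value for $l=1$. The latter is at least $A(\ell^{-1}_{1/2})(\ell^{-1}_1-\ell^{-1}_{1/2})$, a product of two independent positive stable variables, and so has negative moments of all orders. Hence
\begin{equation}\label{upL}
L(x,-\delta)\leq C\min\big(x^{1/6},(x/\delta)^{1/4}\big),\qquad\delta\geq0.
\end{equation}

Suppose that an excursion of $X$ starts while the free particle is at $(x,-\delta)$, with $x,\delta>0$. The free particle hits the obstacle during this excursion if and only if the excursion lasts longer than $\tau=x/\delta$. In that case the two positions coincide after a time $\tau$, and the velocity of the free particle is smaller by $\delta$. If it then hits the obstacle after a further time $r$ with speed $u$, we have $Z^*=(\delta r,\delta-u)$. For $v\leq 0$ and $f\geq0$ with $f(0,0)=0$, the compensation formula therefore gives
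\begin{equation}\label{comp}
\E[f(Z^*)]=\E\int_0^\infty{\bf 1}_{\{x_s>0\}}\bar f(x_s,-v_s)\,\dd\ell_s\,,
\end{equation}
where
$$\bar f(x,\delta)=\n\big[\E_{(Y_\tau,W_\tau-\delta)}[f(\delta\zeta,\delta-U)]\big],\qquad\tau=x/\delta.$$
We shall bound $\bar\varphi$ in terms of the convex decreasing function
$$\omega(t)=1-\tfrac89\,t^{3/8}\quad(0\leq t\leq1),\qquad\omega(t)=\tfrac19\,t^{-3}\quad(t\geq1).$$

\begin{lemma}\label{L4} We have $\n[g(\zeta,1-U)]\geq1.003$, and for all $x,\delta>0$,
$$\bar\varphi(x,\delta)\geq1-\omega\Big(\frac{\delta}{0.42\,x^{1/3}}\Big).$$
\end{lemma}

\proof By scaling we may take $\delta=1$, so that $\tau=x$. With $r=\xi u^2$, we have
$$g(r,1-u)\geq g_*(\xi,u):=\min\big(0.4\sqrt{(u-1)_+},\ 0.73\,(\xi u)^{1/4}\big).$$
We first estimate the mass of $g_*\varpi$ on $\{r>56\}$. Put $u_0=\sqrt{56/\xi}$ and $u_1=1.825^4\,\xi$. Whatever the order of $u_0$ and $u_1$,
$$\int_{u_0}^\infty\min\big(0.4\sqrt u,\ 0.73\,(\xi u)^{1/4}\big)\,u^{-3/2}\dd u\geq0.4\,\big(4+\ln(u_1/u_0)\big).$$
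Since $\sqrt u-\sqrt{(u-1)_+}\leq\frac12(u^{-1/2}+u^{-3/2})$, replacing $\sqrt u$ by $\sqrt{(u-1)_+}$ costs at most $0.4\,(\frac12u_0^{-1}+\frac14u_0^{-2})$. The means of $\ln\xi$, $\sqrt\xi$ and $\xi$ are $0.65665\ldots$, $1.59576\ldots$ and $4$. So the mass is at least
$$\frac{0.6}\pi\left(4+4\ln1.825+\frac32\times0.6566-\frac12\ln56-\frac{1.5958}{2\sqrt{56}}-\frac1{56}\right)>1.003\,.$$
This proves the first claim. It also shows that the probability measure $\nu$ proportional to $g_*\varpi{\bf 1}_{\{r>56\}}$ is dominated by $g(r,1-u)\varpi(r,u)\,\dd r\,\dd u$.

For $y>0$ and $w\in\R$, the martingale $h(Y_t+t,W_t+1)-h(Y_t,W_t)$ is uniformly integrable on $[0,\zeta]$ under $\P_{(y,w-1)}$, by (\ref{hol}) and because $\zeta^{1/6}$ is integrable. Hence
$$\E_{(y,w-1)}[h(\zeta,1-U)]=h(y,w)-h(y,w-1).$$
It follows that $\bar\varphi(x,1)$ is at least the $\nu$-integral of the left-hand side in Lemma \ref{L3}, and so
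$$1-\bar\varphi(x,1)\leq\int\min\big(1,\ (3.53+0.82/\xi)\,x/r\big)\,\dd\nu\,.$$

Now $g_*(\xi,u)u^{-1/4}$ increases in $u$. So under $\nu$ and given $\xi$, the ratio $r/56$ stochastically dominates a variable $P$ with $\P(P>t)=t^{-1/8}$ for $t\geq1$. Next, $g_*{\bf 1}_{\{\xi u^2>56\}}$ increases in $\xi$. So the mean of $1/\xi$ under $\nu$ is at most its mean $3/4$ under the gamma law. By Jensen's inequality,
$$1-\bar\varphi(x,1)\leq\E\Big[\min\Big(1,\frac{4.145\,x}{56\,P}\Big)\Big].$$
It remains to note that $4.145/56<0.42^3$ and that $\E[\min(1,t^{-3}/P)]=\omega(t)$. \QED

We next need lower bounds for $L$.

\begin{lemma}\label{L5} For $0\leq\delta\leq2.25$,
$$L(1,-\delta)\geq0.9-0.36\,\delta\qquad\hbox{and}\qquad L(1,-\delta)\geq0.6115+0.0557\,(2.25-\delta).$$
For $\delta\geq2.25$, we have $L(1,-\delta)\geq0.6115\,(2.25/\delta)^{1/4}$.
\end{lemma}

\proof Let $\P^*$ be the Palm law of the path of $X$ on $[0,1]$ with respect to $\dd\ell$ at time $1$, and put $J=\int_0^1A_s\dd s$. Let $\theta(\delta,j)$ be the positive root of $\delta\theta^4+j\theta^6=1$. By (\ref{defL}) and scaling,
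$$L(1,-\delta)=c_2\,\E^*[\theta(\delta,J)].$$
The function $\theta$ is decreasing and convex in each variable, as one sees by solving for $\delta$ or for $j$. Further $\partial_\delta\theta=-\theta/(4\delta+6j\theta^2)$, and $\delta^{1/4}\theta$ increases in $\delta$.

Under $\P^*$, the excursion intervals $]l,1-m[$ have intensity
$$\frac1{4\pi\sqrt2}\,(lm)^{-3/4}(1-l-m)^{-5/4}\,\dd l\,\dd m\,.$$
Given such an interval, the excursion has law $\n(\cdot\mid\zeta=1-l-m)$, and the paths before and after it have the rescaled law $\P^*$. The excursion contributes $U$ to $A_1$ and $Um$ to $J$. Dirichlet's integral thus gives
$$\E^*[J]=\frac{\Gamma(1/4)^2}{8\pi}=0.52302\ldots,\qquad\E^*[A_1]=3\,\E^*[J]<1.57\,.$$
By Jensen's inequality, $L(1,-\delta)\geq c_2\,\theta(\delta,0.5231)$. Since $0.789<\theta(2.25,0.5231)<0.790$, the tangent at $\delta=2.25$ gives the second bound. The monotonicity of $\delta^{1/4}\theta$ gives the third.

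For the first bound, we treat separately some paths with a long excursion. At most one excursion has $l\leq0.3^4$ and $m\leq0.6^4$, and on this rectangle the integral of $(4\pi\sqrt2)^{-1}(lm)^{-3/4}$ exceeds $0.162$. So $\P^*$ dominates a measure of mass $0.162$, obtained by reweighting $(l,m)$, under which $(l,m)$ has a density proportional to $(lm)^{-3/4}$ on the rectangle. The conditional mean of $J$ given $(l,m)$ is at most $1.57\sqrt l+0.717\,m+0.524\,m^{3/2}$. Its average under this measure is at most
$$1.57\times\frac{0.3^2}3+0.717\times\frac{0.6^4}5+0.524\times\frac{0.6^6}7<0.07\,.$$
Apply Jensen's inequality to this measure and to its complement. By convexity, raising the first mean to $0.07$ with $\E^*[J]$ fixed can only lower the resulting bound, and the second mean is then less than $0.611$. Therefore
$$L(1,-\delta)\geq c_2\big(0.162\,\theta(\delta,0.07)+0.838\,\theta(\delta,0.611)\big).$$
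Finally $\theta(\delta,j)\geq j^{-1/6}-\delta j^{-5/6}/6$, so the right-hand side is at least $0.9007-0.356\,\delta$. \QED

We can now prove the inequality on which everything rests.

\begin{proposition}\label{P1} There are constants $c$ and $C$ such that, for every $z=(x,v)$ with $x>0$,

\noindent{\rm (i)} $\E[\varphi(Z^*)]\geq\varphi(z)+cL(z)$ and $L(z)\geq c\varphi(z)$;

\noindent{\rm (ii)} $\E[\varphi(Z^*)^{5/4}]\leq C\|z\|^{1/8}L(z)$.
\end{proposition}

\proof (i) Suppose first that $v=-\delta\leq0$, and take $x=1$ by scaling. Then $x_s\leq1$ and $-v_s=\delta+A_s$. By (\ref{comp}), Lemma \ref{L4} and (\ref{pot}),
$$\E[\varphi(Z^*)]\geq L(1,-\delta)-\Lambda(\delta),\qquad\Lambda(\delta):=\frac23\sqrt{0.42}\int_0^\infty\omega\Big(\frac\delta{0.42}+s^2\Big)\dd s\,.$$
We claim that
\begin{equation}\label{key}
L(1,-\delta)-\Lambda(\delta)-\varphi(1,-\delta)\geq c\min(1,\delta^{-1/4}).
\end{equation}
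In view of (\ref{upL}), this implies both assertions when $v\leq0$.

The function $\Lambda$ is convex, and
$$\Lambda(0)=\frac{12}{35}\sqrt{0.42}\,,\qquad\Lambda(\delta)\leq\frac\pi{72}\,0.42^3\,\delta^{-5/2},$$
the inequality being due to $\omega(t)\leq t^{-3}/9$. If $D$ is a variable with tail $\omega$, then $\int_0^\infty\omega(y+s^2)\dd s=\E\sqrt{(D-y)_+}$. By the Cauchy--Schwarz inequality this is at most $(\omega(y)\int_y^\infty\omega)^{1/2}$; we use this bound for $\delta=0.08$. Together with the series for $h$, and with (\ref{tail}) in the last column, we obtain the following upper bounds.
$$\begin{array}{c|cccccc}
\delta&0&0.08&0.35&0.6&1&2.25\\ \hline
h(1,-\delta)&0.619&0.582&0.457&0.348&0.197&0.008\\
\Lambda(\delta)&0.223&0.167&0.045&0.012&0.004&0.001
\end{array}$$
For every $a>0$ we have $g(1,-\delta)\leq0.2\,(a+\delta/a)$. Subtracting this from one of the two affine bounds of Lemma \ref{L5} gives an affine minorant of $L-g$. Since $h(1,-\delta)+\Lambda(\delta)$ is convex, it suffices to compare it with this minorant at the two ends of an interval.
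$$\begin{array}{c|c|c|c|c}
\hbox{interval}&\hbox{bound on }L&a&\hbox{minorant at the ends}&h+\Lambda\hbox{ at the ends}\\ \hline
{[0,\ 0.08]}&\hbox{first}&0.25&0.850,\ 0.757&0.842,\ 0.749\\
{[0.08,\ 0.35]}&\hbox{first}&0.36&0.754,\ 0.507&0.749,\ 0.502\\
{[0.35,\ 0.6]}&\hbox{first}&0.7&0.534,\ 0.372&0.502,\ 0.360\\
{[0.6,\ 1]}&\hbox{second}&0.7&0.391,\ 0.255&0.360,\ 0.201\\
{[1,\ 2.25]}&\hbox{second}&1.5&0.247,\ 0.011&0.201,\ 0.009
\end{array}$$
This proves (\ref{key}) for $\delta\leq2.25$. For $\delta\geq2.25$, our upper bounds on $\delta^{1/4}h(1,-\delta)$ and $\delta^{1/4}\Lambda(\delta)$ decrease. Hence
$$\delta^{1/4}(L-h-\Lambda)\geq2.25^{1/4}\,(0.6115-0.009)>0.737\,,$$
whereas $\delta^{1/4}g(1,-\delta)\leq0.73$. So (\ref{key}) holds.

Suppose now that $v>0$, and let $S=\inf\{t:A_t>v\}$. Then $X_S=0$, $S<\zeta$, $v_S<0$ and $x_S\leq x+vS$. By (\ref{pot}), $\E[\ell_S]=\frac23\sqrt v$. By the compensation formula, $\E[S\wedge t]\leq\E[\ell_S]\,\n[\zeta\wedge t]$, so $S$ has moments of every order less than $1/4$. In view of (\ref{hol}) and (\ref{mart}), we may stop the martingale $h(Z)-h(X,V)+\ell$ at $S$, which gives
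$$\E[h(Z_S)]=h(z)-\E[\ell_S].$$
On the other hand, $g$ vanishes for nonnegative velocities and increases in $x$. So by compensation, scaling and Lemma \ref{L4},
$$\E[g(Z_S)]=\E\int_0^S\n[g(x_s+v_s\zeta,v_s-U)]\,\dd\ell_s\geq1.003\,\E[\ell_S].$$
Thus $\E[\varphi(Z_S)]\geq\varphi(z)+0.003\,\E[\ell_S]$. We now apply the first case at time $S$, and use $L(z)=\E[\ell_S]+\E[L(Z_S)]$, to get the first assertion. The second holds because
\begin{equation}\label{lowL}
L(z)\geq\max\big(L(x,0),\tfrac23\sqrt v\big)\geq c\|z\|^{1/2},\qquad v>0.
\end{equation}

(ii) Let $f=\|\cdot\|^{5/8}$, so that $\varphi^{5/4}\leq Cf$. We first show that
\begin{equation}\label{fbar}
\bar f(x,\delta)\leq Cx^{1/24}.
\end{equation}
Both sides have degree $1/8$. Note that $\bar f(x,\delta)=\n[f(Z_T);\zeta>\tau]$, where $T<\zeta$ is the first time after $\tau$ at which $Y_T=\delta(T-\tau)$. Moreover $W_T\leq\delta$.

If $\delta^3\leq x$, scale so that $\delta=1\leq\tau$. Then $\bar f\leq\n[(1+\zeta^{1/3})^{5/8};\zeta>1]$, which is finite as $5/24<1/4$. Otherwise, scale so that $\tau=1\leq\delta$. On $\{T\leq2\}$ we have $\|Z_T\|\leq C(1+M)$. On $\{T>2\}$ we have $M>\delta/2$ and $\|Z_T\|\leq\delta(1+\zeta^{1/3})$. By (\ref{mom}) and H\"older's inequality, both contributions are bounded uniformly in $\delta$. This proves (\ref{fbar}).

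For $v\leq0$ we have $x_s\leq x$, so (\ref{comp}) gives $\E[f(Z^*)]\leq Cx^{1/24}L(z)$. For $v>0$ we apply this at time $S$ and use (\ref{upL}):
$$\E[f(Z^*)]\leq C\,\E[(x+vS)^{5/24}]\leq C\|z\|^{5/8}.$$
We conclude with (\ref{lowL}). \QED

\section{Absence of a strong solution}
If the solution were strong, two particles driven by nearly the same noise would stay close to each other for a long time. We shall see that Proposition \ref{P1} forces them apart within a bounded amount of local time.

\begin{theorem}\label{T1} Equation (\ref{sde}) has no strong solution, and pathwise uniqueness fails.
\end{theorem}

\proof The second assertion follows from the first and from weak existence, by the argument of Yamada and Watanabe \cite{YW}. Suppose then that $X=F(B)$ is a strong solution. For any Brownian motion in any filtration, its image by $F$ is a solution in that filtration. By regeneration, the path after a stopping time at which it vanishes is the image by $F$ of the shifted noise.

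Fix $\varepsilon\in\,]0,1[$. We shall construct two Brownian motions $B^1,B^2$ in a common filtration, whose increments are either equal or independent. The particles $X^i=F(B^i)$ have velocities $V^i$ and local times $\ell^i$. We also construct stopping times $0=T_0<T_1<\cdots$ such that at time $T_k$ one particle is at $(0,0)$, and we write $z_k$ for the state of the other. Let $N$ be the first $k$ with $\|z_k\|>1$. For $k<N$ we proceed as follows, where $a>0$ is a small constant to be chosen independently of $\varepsilon$.

\begin{itemize}
\item If $\varphi(z_k)>a\varepsilon^{1/4}$, we use equal increments, and $T_{k+1}$ is the next impact of the particle which was at $z_k$.
\item If $\varphi(z_k)\leq a\varepsilon^{1/4}$, we let $T_{k+1}$ be the first time from $T_k+\varepsilon$ on at which one of the particles is at the obstacle. We use independent increments until $T_{k+1}\wedge(T_k+2\varepsilon)$, and then equal increments.
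\end{itemize}
After $T_N$ we use equal increments.

Let $\Delta_k$ be the increase of $\ell^1+\ell^2$ on $[T_k,T_{k+1}]$. We claim that there are constants $b\geq1$ and $c>0$, independent of $\varepsilon$, such that $\Phi=\varphi\wedge b$ satisfies, on $\{k<N\}$,
\begin{equation}\label{drift}
\E[\Phi(z_{k+1})\mid{\mathcal F}_{T_k}]\geq\Phi(z_k)+c\,\varepsilon^{1/4}+c\,\E[\Delta_k\mid{\mathcal F}_{T_k}].
\end{equation}

In a step of the first kind, $z_{k+1}$ is conditionally distributed as $Z^*$ with $z=z_k$, and the conditional mean of $\Delta_k$ is $L(z_k)$. We have $\Phi\geq\varphi-b^{-1/4}\varphi^{5/4}$ and $\|z_k\|\leq1$. So Proposition \ref{P1} shows that, for $b$ large, the mean increase of $\Phi$ is at least $cL(z_k)$. Since $L(z_k)\geq ca\varepsilon^{1/4}$, this gives (\ref{drift}).

Consider a step of the second kind, and count time from $T_k$. We have $\varphi(x,v)\geq c(x^{1/3}+|v|)^{1/2}$ if $v\geq-x^{1/3}$, and $\varphi(x,v)\geq0.4\,(x/|v|)^{1/4}$ otherwise. An integrated Brownian motion started from $(0,0)$ takes negative values immediately. By scaling, if $a$ is small enough, the particle at $z_k$ therefore visits the obstacle by time $\varepsilon/2$ with probability at least $1/2$. By regeneration and scaling, with probability bounded from below, its state then satisfies $h\geq\varepsilon^{1/4}$ throughout $[\varepsilon,2\varepsilon]$. Independently, the other particle visits the obstacle during $[\varepsilon,2\varepsilon]$ with a fixed positive probability. Hence the conditional mean of $\Phi(z_{k+1})$ is at least $c'\varepsilon^{1/4}$, where $c'>0$ does not depend on $a$ once $a$ is small. We take $a\leq c'/2$. The conditional mean of $\Delta_k$ is at most $2\,\E[\ell_\varepsilon]=2c_2\varepsilon^{1/4}$, so (\ref{drift}) holds again.

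As $\Phi\leq b$, summing (\ref{drift}) shows that $N$ is finite a.s., so the construction is well defined. It also shows that
\begin{equation}\label{bounded}
\E[\ell^1_{T_N}]\leq b/c\qquad\hbox{for every }\varepsilon.
\end{equation}

Now let $\varepsilon\to0$. The increments are independent only at times within $2\varepsilon$ of a zero of $X^1$ or $X^2$. These zero sets are closed, have zero Lebesgue measure, and their laws do not depend on $\varepsilon$. So the quadratic variation of $B^1-B^2$ on any bounded interval tends to $0$ in mean, and $B^1-B^2\to0$ locally uniformly in probability.

The pair $(X,h(X,V))$ has continuous paths and is a measurable function of $B$. By Lusin's theorem, this function is uniformly continuous on compact sets of Wiener measure arbitrarily close to $1$. Therefore
$$|X^1-X^2|+|h(X^1,V^1)-h(X^2,V^2)|\longrightarrow0$$
locally uniformly in probability. At time $T_N$ this quantity is at least $1/8$, because $\|z_N\|>1$ forces $x>1/8$ or $v>1/2$. Thus $T_N\to\infty$ in probability. The law of $\ell^1$ is fixed and $\ell^1_\infty=\infty$, so $\ell^1_{T_N}\to\infty$ in probability. This contradicts (\ref{bounded}). \QED

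\section{Conditionally independent solutions}
We finish by showing that the indeterminacy affects every excursion. Let ${\mathcal K}(B,\cdot)$ be the conditional law of $X$ given $B$. Given $B$, let $X$ and $X'$ be independent with this law. As in \cite{YW}, $B$ remains a Brownian motion in the filtration generated by $(B,X,X')$, so that $(X,V)$ and $(X',V')$ are two solutions driven by $B$. The zero-one law in the next proof is in the spirit of Kingman's theory of regenerative phenomena \cite{K}.

\begin{theorem}\label{T2} {\rm (i)} Almost surely, $(X_t,V_t)\neq(X'_t,V'_t)$ for every $t$ such that $X_t>0$ or $X'_t>0$.

\noindent{\rm (ii)} For every $t>0$, the conditional law of $X_t$ given the whole path of $B$ has no atom, almost surely.
\end{theorem}

\proof (i) For $l>0$, let $\chi_l$ be the indicator that $X'$ vanishes at $\ell^{-1}_l$, the inverse local time of $X$. By scaling, $p=\E[\chi_l]$ does not depend on $l$.

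Put $S=\ell^{-1}_l$, and denote by $\hat B,\hat X,\hat X'$ the processes shifted at $S$, with $\hat B_0=0$. By regeneration of $X'$, the pair $(\hat B,\hat X')$ given $\chi_l=1$ is distributed as $(B,X')$. By regeneration of $X$, the law of $\hat X$ given $B$, $S$ and $X_{\cdot\wedge S}$ is ${\mathcal K}(\hat B,\cdot)$. Conditioning further on $X'$ does not change this law, since $X$ and $X'$ are independent given $B$. So given $\chi_l=1$, the shifted triple is distributed as $(B,X,X')$, and
$$\E[\chi_l\chi_{l'}]=p^2\qquad\hbox{for }l\neq l'.$$
The integral of $\chi$ over any bounded interval thus has zero variance. It follows that $\chi_l=p$ for almost every $l$, a.s., and so $p\in\{0,1\}$.

If $p=1$, then $X'$ vanishes on the support of $\dd\ell$, which is the zero set of $X$. By symmetry the two zero sets coincide. A solution is determined by $B$ and its zero set, so $X=X'$, and $X$ is a function of $B$. The increments of $B$ after time $t$ are independent of ${\mathcal F}_t$, so $X$ is then adapted to $B$. This is excluded by Theorem \ref{T1}.

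Hence $p=0$, that is, $\int{\bf 1}_{\{X'_s=0\}}\dd\ell_s=0$ a.s. By the compensation formula, no excursion of $X$ starts at a zero of $X'$. But if $(X_t,V_t)=(X'_t,V'_t)$ and $X_t>0$, then going backwards in time the two particles follow the same free trajectory until it vanishes. Their excursions would thus start together, and (i) follows.

(ii) On the open set where $X$ and $X'$ are both positive, $X-X'$ is continuously differentiable, and by (i) its zeros are isolated. So $\{t:X_t=X'_t\}$ has zero Lebesgue measure a.s. By scaling, $\P(X_t=X'_t)=0$ for every $t>0$. This probability is the expected sum of the squared masses of the atoms of the conditional law of $X_t$. \QED

The choice of the initial condition is immaterial. A particle started from any other state is free until its first impact, and then restarts from $(0,0)$. So the noise determines its motion up to that impact and on no longer time interval. Our arguments do not decide whether the two solutions in Theorem \ref{T2} ever visit the obstacle simultaneously at a positive time, and we have not considered the partially elastic boundaries of \cite{J2,J3}.

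\begin{thebibliography}{99}
\bibitem{Ballard} P. Ballard. The dynamics of discrete mechanical systems with perfect unilateral constraints. {\it Arch. Rational Mech. Anal.} {\bf 154} (2000), 199--274.
\bibitem{BB} R. F. Bass and K. Burdzy. Pathwise non-uniqueness for Brownian motion in a quadrant with oblique reflection. arXiv:2405.06144.
\bibitem{B1} J. Bertoin. Reflecting a Langevin process at an absorbing boundary. {\it Ann. Probab.} {\bf 35} (2007), 2021--2037.
\bibitem{B2} J. Bertoin. A second order SDE for the Langevin process reflected at a completely inelastic boundary. {\it J. Eur. Math. Soc.} {\bf 10} (2008), 625--639.
\bibitem{Bu} T. W. Burkhardt. First-passage and extreme-value statistics of a particle subject to a constant force plus a random force. arXiv:0807.1671.
\bibitem{GJW} P. Groeneboom, G. Jongbloed and J. A. Wellner. Integrated Brownian motion, conditioned to be positive. {\it Ann. Probab.} {\bf 27} (1999), 1283--1303.
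\bibitem{J1} E. Jacob. Excursions of the integral of the Brownian motion. arXiv:0901.3464.
\bibitem{J2} E. Jacob. Langevin process reflected on a partially elastic boundary I. arXiv:1004.1953.
\bibitem{J3} E. Jacob. Langevin process reflected on a partially elastic boundary II. {\it S\'eminaire de Probabilit\'es XLV}, Lecture Notes in Math. {\bf 2078} (2013), 245--275.
\bibitem{K} J. F. C. Kingman. {\it Regenerative Phenomena}. Wiley, 1972.
\bibitem{McK} H. P. McKean. A winding problem for a resonator driven by a white noise. {\it J. Math. Kyoto Univ.} {\bf 2} (1963), 227--235.
\bibitem{YW} T. Yamada and S. Watanabe. On the uniqueness of solutions of stochastic differential equations. {\it J. Math. Kyoto Univ.} {\bf 11} (1971), 155--167.
\end{thebibliography}

\end{document}
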